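\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathit{PP}}
\newcommand{\MP}{\mathit{MP}}
\newcommand{\TP}{\mathit{TP}}

\title{A Short Proof of the Strategy Complexity of\\
Point, Mean and Total Payoff in Countable MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mayr and Munday determined how much memory is needed in a countable Markov
decision process (MDP) to maximize the probability that the $\liminf$ of the
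point, mean or total payoff is non-negative. We give a short, self-contained
proof of all their upper and lower bounds, for both $\eps$-optimal and optimal
strategies.

For the upper bounds, we approximate the objective by a product of discount
factors, which a greedy strategy maximizes. For the lower bounds on finitely
branching MDPs, we analyze one guessing game with geometric probabilities. The
resulting MDPs have binary branching and rewards in $\{-1,0,1\}$. This also
settles a case that Mayr and Munday left open: a step counter plus finite
memory is insufficient for mean payoff even when the rewards are bounded.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background.}
In a Markov decision process, a controller and chance together move a token
along the edges of a directed graph~\cite{Put94}. The controller tries to
maximize the probability of a given set of infinite runs, called the objective.
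When the graph is countably infinite, the supremum need not be attained, and
even approaching it can take infinite memory. The \emph{strategy complexity} of
an objective describes which kinds of memory are enough.

\paragraph{Transition rewards and liminf objectives.}
Suppose that the edges carry real rewards, so that a run produces a sequence
$r_0,r_1,\dots$. The point payoff, mean payoff and total payoff objectives are
\[
\PP:\ \liminf_{n} r_n\ge 0,\qquad
\MP:\ \liminf_{n}\frac1n\sum_{i<n}r_i\ge 0,\qquad
\TP:\ \liminf_{n}\sum_{i<n}r_i\ge 0 .
\]
The kinds of memory in question are a step counter (SC), a reward counter (RC)
holding the sum of the rewards so far, and arbitrary finite memory (F). We
write Det(X) and Rand(X) for the deterministic and randomized strategies with
memory X. Mayr and Munday~\cite{MM23} proved the following.

\begin{thm}\label{thm:main}
The bounds in Table~\ref{tab:main} hold, in the following sense.
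\begin{enumerate}
\item For every countable MDP of the given kind, every initial state and every
$\eps>0$, the class listed as an upper bound contains an $\eps$-optimal
strategy. It contains an optimal strategy whenever one exists.
\item For every class listed as a lower bound, there is an MDP of the given
kind in which some strategy wins with probability~$1$, whereas every strategy
in the class wins with probability~$0$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{|ll||l|l|l|}\hline
Branching & Bound & Point payoff & Mean payoff & Total payoff\\ \hline\hline
Finite & upper & Det(Positional) \ref{cor:pp} & Det(SC+RC) \ref{cor:mp}
  & Det(RC) \ref{cor:tp}\\ \cline{2-5}
 & lower & n/a & $\neg$Rand(F+SC) \ref{thm:sc} & $\neg$Rand(F+SC) \ref{cor:tplow}\\
 & & & $\neg$Rand(F+RC) \ref{thm:rc} & \\ \hline
Arbitrary & upper & Det(SC) \ref{cor:pp} & Det(SC+RC) \ref{cor:mp}
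  & Det(SC+RC) \ref{cor:tp}\\ \cline{2-5}
 & lower & $\neg$Rand(F+RC) \ref{thm:pplow} & $\neg$Rand(F+SC) \ref{thm:sc}
  & $\neg$Rand(F+SC) \ref{cor:tplow}\\
 & & & $\neg$Rand(F+RC) \ref{thm:rc} & $\neg$Rand(F+RC) \ref{cor:tplow}\\ \hline
\end{tabular}
\caption{The bounds of~\cite{MM23}, with pointers to their proofs below. Each
entry applies to both $\eps$-optimal and optimal strategies.}
\label{tab:main}
\end{table}

\paragraph{Our contribution.}
We give a simpler proof of Theorem~\ref{thm:main}. It assumes only textbook
probability. There are two main simplifications.

The upper bounds all come from point payoff. In~\cite{MM23}, the finitely
branching case is reduced, through two modifications of the MDP, to the
objective of visiting no state infinitely often (\emph{transience}), and a
theorem of~\cite{KMST21} about that objective is then applied. Infinite
branching is treated separately, using a result of~\cite{KMST20}. We replace
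all of this by Lemmas~\ref{lem:discount} and~\ref{lem:greedy}. Every reward
below $-1/i$ multiplies the payoff by a factor $\lambda_i<1$. This makes the
payoff of a losing run zero, and it costs little on winning runs if the
$\lambda_i$ are close enough to~$1$. The expected product can then be maximized
greedily.

The finitely branching counterexamples of~\cite{MM23} use probabilities made of
iterated logarithms, losing sinks, and a mechanism for skipping gadgets. They
are extended by restarts to cover optimal strategies, and modified further to
obtain binary branching, rational probabilities and bounded rewards. We use
geometric probabilities and repeat each gadget many times. An accident causes
only a temporary drop in the payoff, so sinks, skipping and restarts are not
needed. One counting argument (Lemma~\ref{lem:game}) handles randomized memory,
and the examples have all the additional properties from the start.

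\paragraph{Related work.}
The point payoff bounds appear again in~\cite{MM22}, together with results on
$\limsup$. The technique closest to our discounting is that of the
\emph{leaky games} of Kiefer, Mayr, Shirmohammadi and
Totzke~\cite{KMST24,KMST25}, who reduce reachability and transience to safety
by adding small probabilities of falling into a sink. Discounting at marked
transitions or states is also used for B\"uchi objectives in finite
MDPs~\cite{HPS19,BWZP20}. We apply this idea directly to $\PP$, with one factor
for each reward threshold. The greedy step is the classical argument of
negative dynamic programming~\cite{Str66}.

The passage from $\eps$-optimal to optimal strategies is cited in~\cite{MM23}
from~\cite{KMST21}, where it rests on Ornstein's plastering
construction~\cite{Orn69} and a conditioned MDP. We follow the same plan and
include a full proof. Plastering with relative errors makes the conditioned
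MDP unnecessary.

Several ingredients are taken from~\cite{MM23}: the encoding of counters into
states, the idea of making the controller mimic a random choice under two
opposing risks, and the idea of hiding that choice either in the reward or in
the elapsed time. The infinitely branching counterexample is that
of~\cite{KMSW17}, with the rewards of~\cite{MM23}. Number-matching games also
give lower bounds in deterministic two-player games~\cite{BIPTV24}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Markov decision processes.}
An MDP $\M$ is a directed graph on a countable set of \emph{states}, each of
which has a successor. Its edges are called \emph{transitions}, and each
transition $e$ has a reward $r(e)\in\mathbb R$. A state $s$ is either
\emph{controlled} or \emph{random}. In the latter case it comes with a
distribution $P(s)$ on its successors. A state is \emph{finitely branching} if
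it has finitely many successors, and $\M$ is finitely branching if all its
states are.

\paragraph{Strategies and values.}
A \emph{history} is a finite path and a \emph{run} is an infinite path. We write
$X_n$ for the $n$-th state of a run and $e_n=(X_n,X_{n+1})$ for its $n$-th
transition, so $r_n=r(e_n)$. A \emph{strategy} $\sigma$ maps each history that
ends in a controlled state to a distribution on the successors of that state.
Together with an initial state $s$, it determines a probability measure
$\Prob_s^\sigma$ on runs, with expectation $\E_s^\sigma$. The \emph{value} of
$s$ for an objective $\varphi$ is $\sup_\sigma\Prob^\sigma_s(\varphi)$. A
strategy is \emph{$\eps$-optimal} from $s$ if it comes within $\eps$ of the
value, and \emph{optimal} if it attains it.

Note that $\TP\subseteq\MP$. Membership in $\PP$ is unaffected by removing a
finite prefix. So if $v$ is the value function for $\PP$, then for every
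stopping time $T$,
\begin{equation}\label{eq:stop}
\Prob_s^\sigma(\PP)\ \le\
\Prob_s^\sigma(\PP,\,T=\infty)+\E_s^\sigma[v(X_T);\,T<\infty]\ \le\ v(s).
\end{equation}
The first inequality follows by conditioning on the history up to time $T$. The
second follows by switching to nearly optimal strategies at time $T$.

\paragraph{Memory.}
A strategy with finite memory is given by a finite set of \emph{modes}, an
initial mode, and a Markov chain on the pairs (mode, state). The state
component moves along transitions, and at a random state $s$ it moves according
to $P(s)$, whatever the mode. Both moves and memory updates may be randomized.
In the classes Rand(F+SC) and Rand(F+RC), the probabilities of this chain may
also depend on the respective counter. A counter is \emph{implicit in the
state} if, on paths from the initial state, its value is a function of the
current state. In that case it adds nothing to finite memory.

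A strategy in Det(SC), Det(RC) or Det(SC+RC) chooses the successor as a
function of the current state and the named counters. With no counter it is
\emph{positional}, or \emph{MD} (memoryless deterministic).

\paragraph{MDP variants.}
Fix an initial state $s_0$. The MDP $A(\M)$ has a state $(s,n,t)$ whenever some
path from $s_0$ to $s$ has length $n$ and total reward $t$. There are countably
many such triples. Its transitions are $(s,n,t)\to(s',n+1,t')$, where $s\to s'$
and $t'=t+r(s,s')$. Ownership of states and probabilities are copied from $\M$.
Omitting $t$ gives an MDP $S(\M)$, and omitting $n$ gives an MDP $R(\M)$. The
reward of the transition above is $r(s,s')$ in $S(\M)$, it is $t'$ in $R(\M)$,
and it is $t'/(n+1)$ in $A(\M)$.

Paths from the initial state of each variant correspond bijectively to paths
from $s_0$ in $\M$. This identifies the strategies and preserves all
probabilities. Under this correspondence,
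\begin{equation}\label{eq:encode}
\PP\text{ in }S(\M),\ R(\M),\ A(\M)\quad\text{is, respectively,}\quad
\PP,\ \TP,\ \MP\text{ in }\M,
\end{equation}
and MD strategies become Det(SC), Det(RC) and Det(SC+RC) strategies,
respectively. The MDPs $S(\M)$ and $A(\M)$ are acyclic, and $R(\M)$ is finitely
branching if $\M$ is.

\paragraph{Probability.}
We use three standard facts about a filtration $(\mathcal F_n)$ and events
$B_n\in\mathcal F_{n+1}$; see~\cite{Wil91}. If $\sum_n\Prob(B_n)<\infty$, then
almost surely only finitely many $B_n$ occur (Borel--Cantelli). If
$\Prob(B_n\mid\mathcal F_n)\ge b_n$ for constants $b_n\ge0$ with
$\sum_n b_n=\infty$, then almost surely infinitely many occur (conditional
Borel--Cantelli). Finally, $\Prob(B\mid\mathcal F_n)\to\mathbf 1_B$ almost
surely for every event $B$ in the $\sigma$-algebra generated by the
$\mathcal F_n$ (L\'evy's zero-one law).

\section{Point Payoff}\label{sec:pp}

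\subsection{Upper Bounds}

Call an MDP \emph{tame} if every controlled state that lies on a cycle is
finitely branching. Finitely branching MDPs and acyclic MDPs are tame, and
deleting states or transitions preserves tameness. We show that MD strategies
suffice for $\PP$ in tame MDPs.

\subsubsection{$\eps$-optimal Strategies}

Given a \emph{discount} $w(e)\in[0,1]$ for every transition $e$, put
\[
Y_n=\prod_{i<n}w(e_i),\qquad Y=\lim_{n\to\infty}Y_n .
\]

\begin{lem}\label{lem:discount}
For every state $s$, strategy $\sigma$ and $\eps>0$, there are discounts such
that $Y\le\mathbf 1_{\PP}$ on all runs and
$\E_s^\sigma[Y]\ge\Prob_s^\sigma(\PP)-\eps$.
\end{lem}

\begin{proof}
For $i\ge1$, let $N_i$ be the number of times that the run sees a reward below
$-1/i$. Then $\PP$ is the event that all $N_i$ are finite. By bounded
convergence, we can choose $\lambda_i\in(0,1)$ so close to $1$ that
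$\E_s^\sigma[1-\lambda_i^{N_i};\,\PP]\le\eps2^{-i}$. Define
\[
w(e)=\prod_{i:\ r(e)<-1/i}\lambda_i,
\qquad\text{so that}\qquad
Y=\prod_{i\ge1}\lambda_i^{N_i}.
\]
Outside $\PP$ some $N_i$ is infinite, and hence $Y=0$. On $\PP$ we use
$1-Y\le\sum_i(1-\lambda_i^{N_i})$, which gives $\E_s^\sigma[1-Y;\,\PP]\le\eps$.
\end{proof}

\begin{lem}\label{lem:greedy}
In a tame MDP with discounts, let $V(s)=\sup_\sigma\E_s^\sigma[Y]$. For every
$\eps>0$ there is an MD strategy $\tau$ with $\E_s^\tau[Y]\ge V(s)-\eps$ for
all $s$.
\end{lem}

\begin{proof}
Choose numbers $\eta(s)$ with $\sum_s\eta(s)\le\eps$ that are positive at the
infinitely branching controlled states and zero elsewhere. Conditioning on the
first step gives $V(s)\le\sup_{s\to t}w(s,t)V(t)$ for controlled $s$, and
$V(s)\le\sum_tP(s)(t)\,w(s,t)V(t)$ for random $s$. At a controlled state $s$,
let $\tau$ pick a successor that attains the supremum up to $\eta(s)$. Then
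$V(s)\le\E_s^\tau[w(e_0)V(X_1)]+\eta(s)$ at every state, and by induction
\begin{equation}\label{eq:greedy}
V(s)\le\E_s^\tau[Y_nV(X_n)]+\E_s^\tau\Big[\sum_{i<n}Y_i\,\eta(X_i)\Big].
\end{equation}
By tameness, a state with $\eta>0$ is visited at most once. Thus
$V(s)\le\E_s^\tau[Y_n]+\eps$. Now let $n\to\infty$.
\end{proof}

\begin{thm}\label{thm:eps}
In a tame MDP, for every state $s$ and $\eps>0$, some MD strategy is
$\eps$-optimal for $\PP$ from $s$.
\end{thm}

\begin{proof}
Let $\sigma$ be $\eps$-optimal from $s$. Take the discounts from
Lemma~\ref{lem:discount} and then $\tau$ from Lemma~\ref{lem:greedy}. We have
\[
\Prob_s^\tau(\PP)\ge\E_s^\tau[Y]\ge\E_s^\sigma[Y]-\eps
\ge\Prob_s^\sigma(\PP)-2\eps .
\]
So $\tau$ is $3\eps$-optimal, and $\eps$ was arbitrary.
\end{proof}

\subsubsection{Optimal Strategies}

The next proof is Ornstein's construction~\cite{Orn69}; see
also~\cite{KMST21}.

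\begin{lem}\label{lem:uniform}
In a tame MDP $\M$, for every $\eps\in(0,1)$, a single MD strategy attains at
least $1-\eps$ times the value for $\PP$ from every state.
\end{lem}

\begin{proof}
Enumerate the states as $t_1,t_2,\dots$ and put $\delta_k=\eps2^{-k-1}$. We
construct MDPs $\M=\M_0,\M_1,\dots$, with value functions $v_0,v_1,\dots$, by
deleting transitions at controlled states.

Given $\M_{k-1}$, write $v=v_{k-1}$ and $\delta=\delta_k$. By
Theorem~\ref{thm:eps}, $\M_{k-1}$ has an MD strategy $\tau_k$ whose winning
probabilities $u(t)=\Prob_t^{\tau_k}(\PP)$ satisfy
$u(t_k)\ge(1-\delta^2)v(t_k)$. Let
\[
G_k=\{t\mid u(t)\ge(1-\delta)v(t)\},
\]
which contains $t_k$. Obtain $\M_k$ by keeping only the transition chosen by
$\tau_k$ at each controlled state of $G_k$. We make two claims.

\emph{(a) $v_k\ge(1-\delta)v$.} Given a strategy $\sigma$ in $\M_{k-1}$, follow
it until the first visit to $G_k$, and follow $\tau_k$ forever after. This is a
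strategy in $\M_k$. By the first inequality in~\eqref{eq:stop} and the
definition of $G_k$, it attains at least $1-\delta$ times what $\sigma$
attains.

\emph{(b) Every strategy that agrees with $\tau_k$ on $G_k$ attains at least
$(1-2\delta)v(t_k)$ from $t_k$.} Play $\tau_k$ from $t_k$, and let $T$ be the
first time outside $G_k$. The Markov property gives
$\Prob(\PP,\,T<\infty)=\E[u(X_T);\,T<\infty]$. Outside $G_k$ we have
$\delta u\le\delta v\le v-u$. Together with the second inequality
in~\eqref{eq:stop}, this yields
\[
\delta\,\Prob(\PP,\,T<\infty)\le\E[(v-u)(X_T);\,T<\infty]
\le v(t_k)-u(t_k)\le\delta^2v(t_k).
\]
Hence $\Prob(\PP,\,T=\infty)\ge(1-\delta^2-\delta)v(t_k)$. This probability
depends only on the choices inside $G_k$, which proves (b).

Every controlled state is eventually left with one transition. These
transitions form an MD strategy that agrees with $\tau_k$ on $G_k$ for all $k$.
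By (a) and (b), from $t_k$ it attains at least
$(1-2\delta_k)\prod_{j<k}(1-\delta_j)\,v_0(t_k)\ge(1-\eps)v_0(t_k)$.
\end{proof}

\begin{thm}\label{thm:opt}
In a tame MDP, if some strategy is optimal for $\PP$ from $s_0$, then some MD
strategy is.
\end{thm}

\begin{proof}
Let $v$ be the value function and let $\sigma$ be optimal from $s_0$. Consider
the histories $h$ that have positive probability under $\sigma$. If $h$ ends in
$t$, then $\Prob_{s_0}^\sigma(\PP\mid h)\le v(t)$. For constant $T$, both
inequalities in~\eqref{eq:stop} are equalities by optimality. Hence
$\Prob_{s_0}^\sigma(\PP\mid h)=v(t)$ for all these $h$.

Let $\M^*$ be the tame MDP formed by the states and transitions in these
histories. Its value function is still $v$, because the continuation of
$\sigma$ after $h$ stays in $\M^*$ and attains $v(t)$. Moreover, conditioning on
one more step shows that $v(t)$ is the expected value of $v$ at the state that
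follows $h$. No successor of a controlled state has a larger value than that
state, so all controlled transitions of $\M^*$ preserve $v$. Therefore $v(X_n)$
is a martingale under \emph{every} strategy in $\M^*$.

By Lemma~\ref{lem:uniform}, $\M^*$ has an MD strategy $\tau$ whose winning
probabilities $u$ satisfy $u\ge v/2$. Thus $v-u\le\min(u,1-u)$. Under $\tau$,
the martingale $u(X_n)=\Prob_{s_0}^\tau(\PP\mid X_0,\dots,X_n)$ converges to $0$
or $1$ by L\'evy's law. So
\[
v(s_0)-u(s_0)=\E_{s_0}^\tau[(v-u)(X_n)]
\le\E_{s_0}^\tau[\min(u,1-u)(X_n)]\longrightarrow0 .
\]
Hence $\tau$, extended arbitrarily outside $\M^*$, is optimal from $s_0$.
\end{proof}

From now on, a class \emph{suffices} if it has the property in
Theorem~\ref{thm:main}(1).

\begin{cor}\label{cor:pp}
For $\PP$, MD strategies suffice in finitely branching MDPs, and
\textup{Det(SC)} suffices in all MDPs.
\end{cor}

\begin{proof}
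Apply Theorems~\ref{thm:eps} and~\ref{thm:opt} to $\M$ and to the acyclic MDP
$S(\M)$, respectively.
\end{proof}

\subsection{Lower Bounds}

\begin{thm}\label{thm:pplow}
There is an infinitely branching MDP in which one strategy wins both $\PP$ and
$\TP$ almost surely, while every \textup{Rand(F+RC)} strategy wins each of them
with probability~$0$.
\end{thm}

\begin{proof}
We recall the example of~\cite{KMSW17,MM23}. The initial state $s$ is controlled
and has random successors $a_1,a_2,\dots$. From $a_i$ the run moves to a state
$t$ with probability $2^{-i}$ and reward $-1$, and otherwise returns to $s$. The
only transition from $t$ leads to $s$ and has reward $+1$. All other rewards are
$0$. The total reward is $-1$ at $t$ and $0$ elsewhere. So the reward counter is
implicit in the state, and both objectives say that $t$ is visited finitely
often.

Choosing $a_n$ at the $n$-th visit to $s$ wins almost surely, by
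Borel--Cantelli. With finite memory, each mode at $s$ gives a positive
probability of being at $t$ two steps later. The least of these finitely many
probabilities is positive, so $t$ is almost surely visited infinitely often.
\end{proof}

\section{Mean Payoff}\label{sec:mp}

\subsection{Upper Bounds}

\begin{cor}\label{cor:mp}
For $\MP$, \textup{Det(SC+RC)} suffices in all MDPs.
\end{cor}

\begin{proof}
Apply Theorems~\ref{thm:eps} and~\ref{thm:opt} to the acyclic MDP $A(\M)$, and
use~\eqref{eq:encode}.
\end{proof}

\subsection{Lower Bounds}

We first analyze a game without rewards, and then equip it with rewards in two
ways.

\subsubsection{A Guessing Game}

For $k\ge2$, put $x=2^{-k}$ and
\[
p_g=(1-x)x^{g-1}\quad(1\le g<k),\qquad p_k=x^{k-1},\qquad
q_j=x^{k+1-j}\quad(1\le j\le k).
\]
The $p_g$ sum to $1$, the $q_j$ increase with $j$, and
\begin{equation}\label{eq:risks}
\sum_{g=1}^kp_gq_g\le kx^k,\qquad\qquad
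p_gq_{g+1}\ge\tfrac12x^{k-1}\quad(g<k).
\end{equation}

\begin{defi}\label{def:game}
A \emph{guessing MDP} is a chain of rounds $n=1,2,\dots$ with initial state
$s_1$. For $k=2,3,\dots$ in turn, there are $x^{1-k}=2^{k(k-1)}$ consecutive
rounds of \emph{size} $k$. Round $n$, of size $k$, leads from $s_n$ to $s_{n+1}$
as follows (Figure~\ref{fig:round}).
\begin{enumerate}
\item Chance draws a \emph{level} $G\in\{1,\dots,k\}$ with distribution $p$.
The run follows the \emph{level path} of $G$ to a controlled state $c_n$, which
is the same for all levels.
\item The controller makes a \emph{guess} $J\in\{1,\dots,k\}$. The run follows
the \emph{guess path} of $J$ to a random state belonging to that guess.
\item One random step produces an \emph{accident} with probability $q_J$. The
run then continues to $s_{n+1}$ along the \emph{accident path} if there was an
accident, and along the \emph{quiet path} otherwise.
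\end{enumerate}
Each $k$-way choice is implemented by a tree of out-degree at most $2$ whose $k$
leaves all have depth $k$. The edges of the random tree carry the conditional
probabilities induced by $p$. The two trees and the random step in item 3
account for $2k+1$ steps per round, all with reward $0$. The named paths consist
of fresh states with one successor each. Their lengths and rewards are specified
later.
\end{defi}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,thick,font=\small,
  rnd/.style={draw,circle,inner sep=1.5pt},
  ctl/.style={draw,inner sep=4pt}]
\node[rnd,minimum size=7mm] (s) at (0,0) {$s_n$};
\node[rnd] (g) at (1.5,0) {};
\node[ctl] (c) at (4,0) {$c_n$};
\node[rnd] (j) at (5.5,0) {};
\node[rnd,minimum size=4mm] (a) at (8,0) {};
\node[rnd] (y) at (9.3,0.8) {};
\node[rnd] (z) at (9.3,-0.8) {};
\node[rnd] (t) at (12.6,0) {$s_{n+1}$};
\draw[->] (s) -- node[above]{$p_g$} (g);
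\draw[->,dashed] (g) -- node[above]{level path} (c);
\draw[->] (c) -- node[above]{$j$} (j);
\draw[->,dashed] (j) -- node[above]{guess path} (a);
\draw[->] (a) -- node[above left]{$q_j$} (y);
\draw[->] (a) -- node[below left]{$1-q_j$} (z);
\draw[->,dashed] (y) -- node[above,sloped]{accident path} (t);
\draw[->,dashed] (z) -- node[below,sloped]{quiet path} (t);
\foreach \d in {-0.7,0.7}{
  \draw[->,dotted] (s) -- (1.3,1.3*\d);
  \draw[->,dotted] (c) -- (5.3,1.3*\d);}
\end{tikzpicture}
\caption{One round, showing only level $g$ and guess $j$.}
\label{fig:round}
\end{figure}

A guessing MDP is acyclic, has out-degree at most $2$, and has rational
probabilities. The \emph{mimicking strategy} always guesses $J=G$.

\begin{lem}\label{lem:game}
In a guessing MDP the following hold almost surely.
\begin{enumerate}
\item Under the mimicking strategy, there are only finitely many accidents.
\item Under any randomized strategy with $m$ memory modes, infinitely many
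rounds are \emph{bad}, meaning that they contain an accident or satisfy
$J<G\le m+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By~\eqref{eq:risks}, the expected number of accidents in all rounds of size
$k$ is at most $x^{1-k}\cdot kx^k=k2^{-k}$. This is summable over $k$.

(2) Consider a round $n$ of size $k\ge m+2$, and condition on all states and
modes up to the arrival at $s_n$. Let $a_\mu(j)$ be the probability of guess $j$
when $c_n$ is entered in mode $\mu$. The guess depends on the past only through
this mode, so $\Prob(J=g\mid G=g)\le\sum_\mu a_\mu(g)$. Summing over $g\le m+1$
gives at most $m$, since each $a_\mu$ is a distribution. Hence
\[
\sum_{g\le m+1}\Prob(J\ne g\mid G=g)\ \ge\ 1 .
\]
Given $G=g\le m+1$, a guess $J<g$ surely makes the round bad, and a guess $J>g$
makes it bad with probability $q_J\ge q_{g+1}$. By~\eqref{eq:risks}, the round
is therefore bad with probability at least
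\[
\sum_{g\le m+1}p_g\,q_{g+1}\,\Prob(J\ne g\mid G=g)\ \ge\ \tfrac12x^{k-1}.
\]
For each $k\ge m+2$, these bounds add up to $1/2$ over the rounds of size $k$.
The conditional Borel--Cantelli lemma completes the proof.
\end{proof}

\subsubsection{Step Counter plus Finite Memory}

Here the level determines an amount that the controller receives, and the guess
determines how much it pays back.

\begin{thm}\label{thm:sc}
There is a guessing MDP with rewards in $\{-1,0,1\}$ and the step counter
implicit in the state, in which the mimicking strategy wins $\TP$, and hence
$\MP$, almost surely. Every \textup{Rand(F+SC)} strategy wins $\MP$ with
probability~$0$.
\end{thm}

\begin{proof}
For integers $|z|\le\ell$, let $[\ell,z]$ be a path of length $\ell$ whose first
$|z|$ rewards equal $\operatorname{sign}(z)$ and whose other rewards are $0$. We
define the rounds inductively so that all paths from $s_1$ to $s_n$ have the
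same length $T_n$. In round $n$, of size $k$, put $L=n\cdot k!\cdot(T_n+2k+1)$
and use the following paths.
\begin{center}
\begin{tabular}{c|c|c|c}
level $g$ & guess $j$ & quiet & accident\\ \hline
$[L,\,L/g]$ & $[L,\,-L/j]$ & $[4L,\,0]$ & $[2L,-2L]$, then $[2L,\,2L]$
\end{tabular}
\end{center}
The step counter is implicit in the state, and $T_{n+1}=T_n+2k+1+6L\le7L$.

Under the mimicking strategy, the total reward is $0$ at every $s_n$, and it
stays non-negative throughout every round without an accident. By
Lemma~\ref{lem:game}(1), $\TP$ holds almost surely.

Now take a strategy with $m$ modes, and a bad round $n\ge2(m+1)^2$. The total
reward at $s_n$ is at most $T_n\le L/n$. If $J<G\le m+1$, then the level and
guess paths together add $L/G-L/J\le-L/(m+1)^2$. If there is an accident, then
the part of the round up to the middle of the accident path adds at most
$L-2L=-L$. In either case, at some time in this round the total reward is at
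most
\[
\frac Ln-\frac L{(m+1)^2}\ \le\ -\frac L{2(m+1)^2}.
\]
This time is at most $7L$, so the mean payoff is then at most
$-1/(14(m+1)^2)$. The bound does not depend on $n$. By
Lemma~\ref{lem:game}(2), $\MP$ fails almost surely.
\end{proof}

\subsubsection{Reward Counter plus Finite Memory}

Here the level determines a delay, and the guess determines the depth of a
temporary loss.

\begin{thm}\label{thm:rc}
There is a guessing MDP with rewards in $\{-1,0,1\}$ and the reward counter
implicit in the state, in which the mimicking strategy wins $\MP$ almost surely.
Every \textup{Rand(F+RC)} strategy wins $\MP$ with probability~$0$.
\end{thm}

\begin{proof}
A \emph{dip of depth $d$} is a path with $d$ rewards $-1$ followed by $d$
rewards $+1$. Inductively, let $T_n$ be the greatest length of a path from $s_1$
to $s_n$. In round $n$, of size $k$, put
\[
\ell_g=n^{k+1-g}\,(T_n+2k+1)\qquad(1\le g\le k+1)
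\]
and use the following paths.
\begin{center}
\begin{tabular}{c|c|c|c}
level $g$ & guess $j$ & quiet & accident\\ \hline
$[\ell_g,\,0]$ & dip of depth $\ell_{j+1}$ & $[1,\,0]$ & dip of depth $\ell_1$
\end{tabular}
\end{center}
The total reward is $0$ outside the dips, so the reward counter is implicit in
the state.

If $J=G$ in round $n$ and there is no accident, then the only dip of the round
has depth $\ell_{G+1}=\ell_G/n$ and begins after at least $\ell_G$ steps. The
mean payoff is thus at least $-1/n$ throughout the round. By
Lemma~\ref{lem:game}(1), the mimicking strategy wins almost surely.

If $J<G$, then the guess path is a dip of depth $d=\ell_{J+1}\ge\ell_G$. Its
bottom is reached by time $(T_n+2k+1)+\ell_G+d\le3d$. If there is an accident,
then the bottom of a dip of depth $d=\ell_1$ is reached by time
$(T_n+2k+1)+\ell_G+2\ell_{J+1}+d\le5d$. So the mean payoff drops to $-1/5$ or
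below in every bad round. By Lemma~\ref{lem:game}(2), every finite-memory
strategy loses almost surely.
\end{proof}

\section{Total Payoff}\label{sec:tp}

\subsection{Upper Bounds}

\begin{cor}\label{cor:tp}
For $\TP$, \textup{Det(RC)} suffices in finitely branching MDPs, and
\textup{Det(SC+RC)} suffices in all MDPs.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:pp} to $R(\M)$, and use~\eqref{eq:encode}.
\end{proof}

\subsection{Lower Bounds}

\begin{cor}\label{cor:tplow}
There is a finitely branching MDP in which $\TP$ can be won almost surely, but
\textup{Rand(F+SC)} strategies win with probability~$0$. The same holds for
\textup{Rand(F+RC)} in an infinitely branching MDP.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:sc}, since $\TP\subseteq\MP$.
The second is part of Theorem~\ref{thm:pplow}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

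\section{Strengthening Results}\label{sec:strong}

The proofs above give somewhat more than Table~\ref{tab:main}.

\begin{cor}\label{cor:strong}
All lower bounds for finitely branching MDPs in Table~\ref{tab:main} hold for
acyclic MDPs with out-degree at most $2$, rational probabilities and rewards in
$\{-1,0,1\}$. The upper bounds for finitely branching MDPs hold even if random
states are allowed to be infinitely branching.
\end{cor}

\begin{proof}
The MDPs of Theorems~\ref{thm:sc} and~\ref{thm:rc} have the listed properties.
If all controlled states of $\M$ are finitely branching, then $\M$ and $R(\M)$
are tame.
\end{proof}

This includes the strengthened lower bounds of~\cite[Section~6]{MM23}. It also
covers mean payoff with bounded rewards and an implicit step counter, which is
left open there; we are not aware of a later solution. With bounded rewards,
evenly spaced levels move closer together as their number grows, so confusing
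neighboring levels becomes harmless. In Theorem~\ref{thm:sc}, the first $m+1$
levels stay at the fractions $1,\frac12,\dots,\frac1{m+1}$ of $L$ in all late
rounds, and Lemma~\ref{lem:game} forces errors on these particular levels.

\begin{rem}
The transience theorem~\cite[Theorem~8]{KMST21}, on which the proof
in~\cite{MM23} relies, follows by the same method. In Lemma~\ref{lem:discount},
count the visits to each state $s$ instead of the rewards below $-1/i$. This
gives discounts $w(s,t)=\lambda_s<1$. The last term of~\eqref{eq:greedy} is then
at most $\sum_s\eta(s)/(1-\lambda_s)$. It can be made small with all $\eta(s)$
positive, so tameness is not needed. The proof of Lemma~\ref{lem:uniform} then
yields MD strategies that are $\eps$-optimal for transience from all states.
\end{rem}

\section{Conclusion and Outlook}\label{sec:concl}

The upper bounds of~\cite{MM23} follow from discounting, greedy choice and
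Ornstein's construction. The lower bounds follow from the Borel--Cantelli lemmas
and the fact that $m$ memory modes cannot distinguish $m+1$ levels.

The only feature of $\PP$ used in the upper bounds is that it asks for each of
countably many sets of transitions to be visited finitely often. Theorems~\ref{thm:eps}
and~\ref{thm:opt} therefore hold for every objective of this form. The $\limsup$
objectives of~\cite{MM22} require infinitely many visits instead, and it would
be interesting to know whether their bounds have equally short proofs.

\end{document}
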